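\documentclass[prd,aps,amsfonts,eqsecnum,nofootinbib,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Infinite Cascades of Reconnections and Current-Driven Critical Points\\ in the D3/D7 Weyl Semimetal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the non-linear response of the D3/D7 Weyl semimetal to an electric field $E$. Earlier numerical work found one reconnection of the $J$-$E$ curve at zero temperature, and one line of current-driven critical points with exponents close to mean-field values. We show that both phenomena occur infinitely many times. At zero temperature there is a sequence of reconnections whose electric fields decrease by the limiting ratio $e^{-4\pi/\sqrt{23}}$, and whose masses converge with ratio $-e^{-7\pi/\sqrt{23}}$.

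At non-zero temperature we derive an explicit equation of state for weakly conducting steady states. For every axial field outside a discrete set, and in particular for zero axial field, it gives an infinite sequence of critical points with exactly $\beta=1/2$, $\gamma=1$ and $\delta=3$. Along the sequence the critical isotherm approaches the parameter-free form $J/J_c-1=\frac{37}{27}(\sigma/\sigma_c-1)^3$, where $\sigma=J/E$. These results concern stationary solutions and use no numerical input. Dynamical stability is not addressed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a Weyl semimetal (WSM), an axial background $b$ that separates the Weyl nodes competes with a mass $m$ that tends to open a gap. Holography makes this competition accessible at strong coupling. The top-down model of Ref.~\cite{Fadafan} realizes it with D7-branes spiralling around D3-branes, and the method of Karch and O'Bannon \cite{KOB} gives its currents at any electric field. The AC response of the model \cite{Furukawa} and deformations of its background \cite{Eom,Mousavi} have since been studied.

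Matsumoto, Mirjalali and Vahedi \cite{MMV} computed its $J$-$E$ characteristics numerically. At zero temperature they saw two branches reconnect between $m/b=0.485$ and $0.495$. At finite temperature they followed the current-driven critical point discovered by Nakamura at $b=0$ \cite{Nakamura,MN} to non-zero $b$, and fitted $\beta\approx0.4941$ and $\delta\approx3.087$. To our knowledge, neither the existence of these transitions nor their exponents have been derived analytically. Landau exponents cannot simply be assumed, since other values appear at a current-driven tricritical point of the D3/D7 system \cite{Kanazawa}.

Our tool is the discrete self-similarity of branes near a critical embedding. It is well known for thermal horizons \cite{Frolov,MMT}, for effective horizons \cite{Filev,Stark}, and for the present model in equilibrium \cite{Fadafan}. Ishigaki, Kinoshita and Matsumoto related it to the successive turning points of a single $J$-$E$ curve \cite{Stability,Stark}. In a bottom-up WSM, Ji, Li, Pan and Sun recently found equilibrium cusps whose temperatures follow a discrete scaling \cite{Ji}. The complex exponents that appear below are thus known ones. Reconnections and critical points, however, are singularities of a \emph{family} of $J$-$E$ curves. To obtain them we must follow how the electric field interferes with the self-similar mode, and prove that the amplitudes involved do not degenerate.

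In this paper we establish the following.
\begin{enumerate}
\item At $T=0$ there are infinitely many non-degenerate reconnections at distinct masses, with the scaling laws \eqref{eq:cascade0}.
\item At $T>0$, for all $b/T$ outside a discrete set that does not contain $0$, there are infinitely many current-driven critical points. They have exactly mean-field exponents, the scaling laws \eqref{eq:cascadeT} and the limiting amplitudes \eqref{eq:amplitudes}.
\item The curve on which these critical points accumulate oscillates log-periodically as $T/b\to0$, so the phase diagram is re-entrant.
\end{enumerate}

The paper is organized as follows. Section~\ref{sec:model} reviews the model and sets up the matching method. Section~\ref{sec:conduction} derives the non-linear conduction at zero and finite temperature. Sections~\ref{sec:critical} and \ref{sec:b} treat the critical points and their dependence on $b$. Section~\ref{sec:disc} compares with the numerical results, and Section~\ref{sec:con} concludes. Two non-degeneracy statements are proved in the appendices.

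\section{Steady states of the D3/D7 Weyl semimetal}\label{sec:model}

\subsection{Action and currents}

We use the conventions of Ref.~\cite{MMV}, with unit AdS radius. The boundary is at $u=0$ and the horizon at $u_{\rm H}=\sqrt2/(\pi T)$. The D7-branes wrap an $S^3$ of radius $\cos\theta(u)$ and wind as $\psi=bz$, and the electric field points along $x$. Define
\begin{equation}
\ell=-\ln u,\qquad r^2=\frac{1+u^4/u_{\rm H}^4}{u^2},\qquad r_h=\pi T,\qquad r_*^4=r_h^4+E^2 .
\end{equation}
A prime denotes $d/d\ell$. Eliminating the gauge fields in favour of the longitudinal current $J$ and the Hall current $j_y$ gives the action $-\mathcal N\int d\ell\sqrt{U(1+\theta'^2)}$ \cite{Fadafan,MMV}, where
\begin{equation}\label{eq:U}
U=r^2\left[(r^4-r_*^4)\left(S-\frac{J^2}{r^4-r_h^4}\right)-(j_y+bEW)^2\right],\qquad
S=\cos^6\theta\,(r^2+b^2\sin^2\theta),\quad W=\cos^4\theta .
\end{equation}
The equation of motion is
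\begin{equation}\label{eq:eom}
\frac{\theta''}{1+\theta'^2}=\frac12\left(\partial_\theta-\theta'\partial_\ell\right)\ln U .
\end{equation}
Let $\theta_0$, $S_0$ and $W_0$ be the values at the effective horizon $r=r_*$. Reality of the action fixes
\begin{equation}\label{eq:currents}
J=E\sqrt{S_0},\qquad j_y=-bEW_0 .
\end{equation}
A solution is \emph{regular} if $\theta$ is smooth at $r_*$ and $U$ is positive outside $r_*$, with a zero of exactly second order there. Its mass is $m=\lim_{u\to0}\theta/u$.

\subsection{The mass function}\label{sec:mass}

We repeatedly use the analytic unstable manifold theorem \cite{CL}. If an equilibrium of an analytic vector field has exactly one eigenvalue with positive real part, the trajectories that leave it exponentially form an analytic curve, which depends analytically on parameters. In particular, consider an analytic system $x\,dY/dx=G(Y,x)$ with $G(Y_0,0)=0$. If all eigenvalues of $\partial_YG(Y_0,0)$ have negative real part, there is a unique solution through $Y_0$ analytic at $x=0$, and it is analytic in parameters.

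By the Maupertuis principle, solutions of \eqref{eq:eom} are the zero-energy orbits of
\begin{equation}
\ddot\ell=\tfrac12\partial_\ell U,\qquad \ddot\theta=\tfrac12\partial_\theta U,\qquad \dot\ell^2+\dot\theta^2=U .
\end{equation}
For $E>0$ and $0<\theta_0<\pi/2$, the point $(r_*,\theta_0)$ is an equilibrium with $\partial_\ell^2U>0$ and $\partial_\theta^2U\le0$. The Hessian of $U$ therefore has exactly one positive eigenvalue, whose eigenvector is not along $\theta$. The regular solution is the outgoing half of the unstable manifold. It is thus unique and analytic in the parameters.

This solution reaches the boundary. Indeed, since $r'=\sqrt{r^4-r_h^4}/r\le r$, wherever $U>0$ and $r>r_*$ we have
\begin{equation}
\partial_\ell\ln U\ge \frac{2r'}{r}+\frac{4r}{r'}\ge6,\qquad (\ln\dot\ell^2)'=(1+\theta'^2)\,\partial_\ell\ln U .
\end{equation}
Hence $\dot\ell$ increases, the solution exists for all $\ell$, and $U\ge{\rm const}\cdot r^6$ at large $r$. Inserting this bound in \eqref{eq:U} gives $\partial_\ell\ln U=8+O(r^{-2})$, and so
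\begin{equation}
\left[\ln(e^{-8\ell}\dot\ell^2)\right]'\ge6\theta'^2-O(e^{-2\ell}),\qquad
e^{-8\ell}\dot\ell^2=\frac{\cos^6\theta+o(1)}{1+\theta'^2}.
\end{equation}
It follows that $\theta'$ and $\sec\theta$ are bounded and that $\int\theta'^2d\ell<\infty$. The right-hand side of \eqref{eq:eom} approaches $-3\tan\theta-4\theta'$, so $(\theta,\theta')\to0$. Near zero the equation is $\theta''+4\theta'+3\theta=0$, up to cubic terms and terms of relative size $e^{-2\ell}$. The limit defining $m$ therefore exists, and it is analytic in the parameters and in the data $(\theta,\theta')$ at any fixed radius. Its differential $dm$ with respect to those data is non-zero, because the linearized equation has a solution asymptotic to $e^{-\ell}$. The same argument applies to the solutions with $E=0$ used below.

In summary, the steady states are the level sets of a real analytic function,
\begin{equation}
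m=M(E,\theta_0;T,b),
\end{equation}
and the $J$-$E$ characteristic is the image of a level set under \eqref{eq:currents}.

\subsection{The cone equation}\label{sec:cone}

Each scaling limit at $E=0$ that we need reduces to
\begin{equation}\label{eq:cone}
\frac{\varphi''}{1+\varphi'^2}=\partial_\varphi\ln V-k\varphi',\qquad V=\sin\varphi\cos^3\varphi,\qquad 0<\varphi<\frac\pi2,
\end{equation}
with a friction $k\ge3$ that tends exponentially to $k_\infty=3$ or $5$. The logarithm of $V/\sqrt{1+\varphi'^2}$ has derivative $k\varphi'^2$. Every solution therefore tends to the maximum of $V$ at $\varphi=\pi/6$, where $\partial_\varphi^2\ln V=-8$. The deviation decays as $\Re(Ce^{-\lambda\ell})$, with $\lambda^2-k_\infty\lambda+8=0$:
\begin{equation}
\lambda_0=\frac{3+i\sqrt{23}}2\quad(k_\infty=3),\qquad \lambda_T=\frac{5+i\sqrt7}2\quad(k_\infty=5).
\end{equation}
The deviation obeys a homogeneous linear system whose coefficients differ from constants by integrable terms. Hence $C\neq0$ unless $\varphi\equiv\pi/6$.

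\subsection{Matching}\label{sec:match}

To locate singularities of level sets, we need a matched expansion that can be differentiated. We use a variant of Shilnikov's analysis of orbits passing a saddle-focus \cite{Shilnikov}. Let $\xi=x/\epsilon$, and suppose that for large $\xi$ and $x\le x_0$ a two-component vector $D$ obeys
\begin{equation}\label{eq:matchhyp}
x\frac{dD}{dx}=\left[L(x)+O\!\left(\xi^{-1}+|D|\right)\right]D+O(\xi^{-\nu}),\qquad \nu>\Re\lambda>0,
\end{equation}
uniformly in $\epsilon$ while $|D|$ is small. Here $L$ is real analytic, and $L(0)$ has the non-real eigenvalues $-\lambda,-\bar\lambda$. Let $\Psi=x^{-\lambda}(\mathbf n+O(x))$ solve $x\,d\Psi/dx=L\Psi$. Suppose also that, as $\epsilon\to0$ at fixed $\xi$, $D$ tends to a function with large-$\xi$ behaviour $\Re(C\xi^{-\lambda}\mathbf n)+o(\xi^{-\Re\lambda})$. Then
\begin{equation}\label{eq:match}
D(x_0)=\Re\left[C\epsilon^\lambda\Psi(x_0)\right]+o(\epsilon^{\Re\lambda}).
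\end{equation}

To prove this, write $D=\frac12(c_1\epsilon^\lambda\Psi+c_2\epsilon^{\bar\lambda}\bar\Psi)$. The vector $c=(c_1,c_2)$ satisfies
\begin{equation}\label{eq:cbound}
\left|\xi\frac{dc}{d\xi}\right|\le{\rm const}\left[\xi^{-1}|c|+\xi^{-\Re\lambda}|c|^2+\xi^{\Re\lambda-\nu}\right].
\end{equation}
Every power of $\xi$ on the right is negative. Beyond a large $\xi_1$, the vector $c$ therefore stays bounded and changes by at most a negative power of $\xi_1$, uniformly in $\epsilon$. Taking $\epsilon\to0$ and then $\xi_1\to\infty$ gives $c(x_0)\to(C,\bar C)$, which is \eqref{eq:match}.

In our applications the equation and its data are analytic in parameters that range over a compact real set. The solution up to $\xi_1$ extends to a thin complex neighbourhood of that set, and \eqref{eq:cbound} then keeps $c(x_0)$ uniformly bounded on the neighbourhood. By Vitali's theorem, \eqref{eq:match} holds \emph{with all derivatives} in the parameters. Finally $dm(\Psi)\ne0$, because $\Re\Psi$ and $\Im\Psi$ span the data at $x_0$.

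\section{Non-linear conduction near the critical embeddings}\label{sec:conduction}

\subsection{Zero temperature}

Set $T=0$ and $b=1$, so that $r=e^\ell$. Write $\eta=\theta-\pi/6$ and $\zeta=E^2/r^4$. Then
\begin{equation}\label{eq:U0}
U=r^6\left[(1-\zeta)(S-\zeta S_0)-\zeta(W-W_0)^2\right],\qquad S=V(\theta)^2+r^2\cos^6\theta .
\end{equation}
For $E=0$ and $r\to0$, the equation of motion is \eqref{eq:cone} with $k=3$. The unique solution at $E=0$ with $\eta$ analytic and vanishing at $r=0$ is
\begin{equation}\label{eq:etac}
\eta_c=-\frac{2\sqrt3}{9}r^2+O(r^4).
\end{equation}
This is the critical embedding of Ref.~\cite{Fadafan}, and we call its mass $m_*$.

The key observation is that, if the term $r^2\cos^6\theta$ is dropped, $\theta\equiv\pi/6$ is an exact regular solution for \emph{every} $E$. Since $r^2=E\zeta^{-1/2}$, the function $U/E^3$ is analytic in $E$ at fixed $\zeta$. We can therefore expand the regular solution in $E$ and $\eta_0=\theta_0-\pi/6$. With $V_c=3\sqrt3/16$,
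\begin{equation}
S=V_c^2\left(1+4r^2-8\eta^2-8\sqrt3\,r^2\eta+\cdots\right),\qquad W-W_0=-4V_c(\eta-\eta_0)+\cdots .
\end{equation}
At first order $w=\eta-\eta_0$ vanishes at $\zeta=1$ and obeys, with $\vartheta=\zeta\,d/d\zeta$,
\begin{equation}\label{eq:hyper}
(1-\zeta)^2\vartheta^2w-\frac{(1-\zeta)(3+\zeta)}4\vartheta w+\frac{1+\zeta}2w=-(1-\zeta)\Sigma,\qquad
\Sigma=\frac{\eta_0}2+\frac{\sqrt3}4E\zeta^{-1/2}.
\end{equation}
The homogeneous exponents are $\lambda_0/4$ and $\bar\lambda_0/4$ at $\zeta=0$, and $\pm i$ at $\zeta=1$. The solution that vanishes at $\zeta=1$ is thus unique. As $\zeta\to0$ it gives
\begin{equation}\label{eq:inner0}
\eta=-\frac{2\sqrt3}9E\zeta^{-1/2}+\Re\left[(C_0\eta_0+C_1E)\,\zeta^{\lambda_0/4}\right]+O\!\left((E+|\eta_0|)\zeta^{1/2}\right),
\end{equation}
whose first term reproduces \eqref{eq:etac}. Appendix~\ref{app:A} proves that the complex constants $C_0$ and $C_1$ are linearly independent over the reals.

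Now put $E=\epsilon^2\mathcal E$, $\eta_0=\epsilon^2h$, $x=r$ and $D=\epsilon^{-2}(\eta-\eta_c,\eta'-\eta_c')$. The terms that $E$ adds to the equation of motion are $O(\zeta)$, and they vanish when $\eta=\eta'=\eta_0=r^2=0$. On the critical embedding they are therefore $O(\zeta r^2)=O(\epsilon^2\xi^{-2})$. Hence \eqref{eq:matchhyp} holds with $\nu=2>3/2$, and \eqref{eq:inner0} supplies the limit at fixed $\xi$. For $r\ge x_0$, the field changes the equation only at order $E^2$. We obtain, for $\eta_0=O(E)$,
\begin{equation}\label{eq:eos0}
M-m_*=\Re\left[\mathcal A\,E^{\lambda_0/2}(\eta_0+\kappa E)\right]+o(E^{7/4}),\qquad \mathcal A\ne0,\quad\Im\kappa\ne0,
\end{equation}
where $\mathcal A=C_0\,dm(\Psi)$ and $\kappa=C_1/C_0$.

Choose $\epsilon_n\to0$ so that $\mathcal A\epsilon_n^{\lambda_0}=(-1)^ni|\mathcal A|\epsilon_n^{3/2}$, with $\epsilon_{n+1}/\epsilon_n=e^{-2\pi/\sqrt{23}}$. Along this sequence,
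\begin{equation}
\frac{(-1)^n(M-m_*)}{|\mathcal A|\epsilon_n^{7/2}}\ \longrightarrow\ F(\mathcal E,h)=-\Im\left[\mathcal E^{\lambda_0/2}(h+\kappa\mathcal E)\right]
\end{equation}
with all derivatives. The function $F$ is stationary at $\mathcal E=1$, $h=-\Im[(\lambda_0+2)\kappa]/\Im\lambda_0$. At that point
\begin{equation}
F=-\Im\kappa\neq0,\qquad F_{hh}=0,\qquad F_{\mathcal Eh}=-\frac{\sqrt{23}}4 .
\end{equation}
The Hessian determinant is $-23/16$. By the implicit function theorem, $M$ has a non-degenerate saddle near this point for every large $n$. We denote its field by $\tilde E_n$ and its mass by $\tilde m_n$.

By the Morse lemma, the steady states at $m=\tilde m_n$ form two crossing branches. As $m$ passes through $\tilde m_n$, the four half-branches exchange partners, and the gap between them in the $(E,\theta_0)$ plane opens as $|m-\tilde m_n|^{1/2}$. This is a reconnection.

Consequently, the model reconnects at infinitely many distinct masses, which lie alternately above and below $m_*$:
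\begin{equation}\label{eq:cascade0}
\frac{\tilde E_{n+1}}{\tilde E_n}\to e^{-4\pi/\sqrt{23}}\approx0.073,\qquad
\frac{\tilde m_{n+1}-m_*}{\tilde m_n-m_*}\to-e^{-7\pi/\sqrt{23}}\approx-0.010 .
\end{equation}
Since $\theta_0\to\pi/6$, Eq.~\eqref{eq:currents} gives $J/E\to3\sqrt3\,b/16$ and $|j_y|/E\to9b/16$ at the reconnections. The Hall angle there tends to $60^\circ$.

\subsection{Finite temperature}

Now set $\pi T=1$ and keep $b\ge0$ arbitrary. Shift $\ell$ so that the horizon is at $\ell=0$, and define
\begin{equation}
\rho=\frac\pi2-\theta,\qquad q=r^4-1=\sinh^22\ell .
\end{equation}
At $E=0$, the vector $Y=(\rho/\ell,\rho')$ obeys $\ell Y'=G_0(Y,\ell)$, with $G_0$ analytic and even in $\ell$. At $\ell=0$ this system is
\begin{equation}
\ell Y_1'=Y_2-Y_1,\qquad \ell Y_2'=(1+Y_2^2)\left(3/Y_1-Y_2\right).
\end{equation}
Its fixed point $(\sqrt3,\sqrt3)$ has eigenvalues $-\lambda_T$ and $-\bar\lambda_T$. The analytic solution $Y_c$ through this point is the thermal critical embedding, and we call its mass $m_c$.

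We study the regular solutions with
\begin{equation}\label{eq:scalingT}
\rho_0=\epsilon e^p,\qquad E^2=\epsilon^{5/2}\mathcal E .
\end{equation}
With this scaling the response to $E^2$ is as large as the self-similar mode, so that the two compete.

\paragraph*{Inner region.} As $E\to0$ the effective horizon merges with the black hole horizon, and we must check that this limit is smooth. Put $y=q-E^2$ and $U=\sqrt{1+q}\;\mathcal U/q$, where
\begin{equation}
\mathcal U=y\,(qS-E^2S_0)-b^2E^2q\,(W-W_0)^2 .
\end{equation}
The equation of motion becomes
\begin{equation}
\frac{16q(1+q)\rho_{qq}+8(1+2q)\rho_q}{1+16q(1+q)\rho_q^2}
=\frac{\partial_\rho\mathcal U}{2\mathcal U}-8q(1+q)\rho_q\frac{\partial_q\mathcal U}{\mathcal U}+(8+4q)\rho_q .
\end{equation}
The terms $8\rho_q$ cancel and $\partial_\rho\mathcal U$ contains a factor $q$, so the whole equation can be divided by $q$. Write $\rho=\rho_0+y\omega$. Then $\mathcal U=y^2[S+O(E^2)]$, and both first derivatives of $\mathcal U$ are divisible by $y$. This leaves the analytic system
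\begin{equation}
y\frac{d\omega}{dy}=\rho_q-\omega,\qquad y\frac{d\rho_q}{dy}=\frac{\partial_\rho S}{32S}-\rho_q+O(y,E^2),
\end{equation}
whose eigenvalues at $y=E=0$ are both $-1$. After rescaling $\rho$ by $\epsilon$ and $q$ by $\epsilon^2$, the system is analytic in $\epsilon^2$ and $E^2/\epsilon^2$ near zero. The same is then true of the regular solution.

Both parameters tend to zero under \eqref{eq:scalingT}. The rescaled solution therefore tends to the solution of Frolov's equation \cite{Frolov},
\begin{equation}
\frac{\rho''}{1+\rho'^2}=\frac3\rho-\frac{\rho'}\ell,\qquad \rho(0)=e^p,\quad\rho'(0)=0 .
\end{equation}
In polar coordinates $(\ell,\rho)=R(\sin\varphi,\cos\varphi)$, with $\ln R$ as the variable, this is \eqref{eq:cone} with $k=5$. By Section~\ref{sec:cone} and scale invariance, it approaches the cone with amplitude $Ce^{\lambda_Tp}$, where $C\ne0$.

\paragraph*{Intermediate and outer regions.} The field multiplies $U$ by
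\begin{equation}
\left(1-\frac{E^2}q\right)\left(1-\frac{E^2S_0}{qS}\right)-\frac{b^2E^2(W-W_0)^2}{qS}.
\end{equation}
Near the cone, with $\xi=\ell/\epsilon$, we have $E^2/\ell^2=O(\epsilon^{1/2}\xi^{-2})$, $S_0/S=O(\xi^{-6})$ and $W_0/W=O(\xi^{-4})$. Hence
\begin{equation}
\ell Y'=G_0(Y,\ell)+\frac{E^2}{\ell^2}G_1(Y,\ell)+O(\xi^{-4}),
\end{equation}
where $G_1$ is analytic, even in $\ell$, and evaluated with $S_0=W_0=0$.

Let $L=\partial_YG_0(Y_c,\ell)$. Since $L(0)$ has no integer eigenvalue, the equation $\ell Y_E'=LY_E+\ell^{-2}G_1(Y_c,\ell)$ has a unique Laurent solution $Y_E=O(\ell^{-2})$. Continued to the boundary, this perturbation shifts the mass by $aE^2$, which defines a real number $a(b)$.

The remainder $D=Y-Y_c-E^2Y_E$ obeys \eqref{eq:matchhyp} with $x=\ell$ and $\nu=4>5/2$. For $\ell\ge x_0$, the terms containing $E^4$, $E^2S_0$ or $E^2W_0$ are $o(\epsilon^{5/2})$. We arrive at the equation of state
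\begin{equation}\label{eq:eosT}
m-m_c=aE^2+\Re\left(K\rho_0^{\lambda_T}\right)+o(\epsilon^{5/2}),\qquad
\sigma\equiv\frac JE=\sqrt{1+b^2}\,\rho_0^3\left[1+O(\epsilon^2)\right],
\end{equation}
with $K=C\,dm(\Psi)\ne0$. It holds with all derivatives in $p$ and $\mathcal E$, and locally uniformly in $b$.

By construction $a$ is real analytic on $0\le b<\infty$. Appendix~\ref{app:B} proves that $a(0)>0$. Therefore $a$ has at most finitely many zeros in any bounded range of $b/T$.

\section{Current-driven critical points and their exponents}\label{sec:critical}

\subsection{Location of the critical points}

Fix any $b/T$ with $a\neq0$. Choose $\epsilon_n\to0$ so that $K\epsilon_n^{\lambda_T}/a$ is real and positive, with $\epsilon_{n+1}/\epsilon_n=e^{-4\pi/\sqrt7}$. Define $\mu$ and $j$ by
\begin{equation}
m-m_c=a\,\epsilon_n^{5/2}\mu,\qquad J^2=(1+b^2)\,\epsilon_n^{17/2}j .
\end{equation}
Solving \eqref{eq:eosT} for $\mathcal E$, we find that, with all derivatives,
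\begin{equation}
\mathcal E\to\mu-Q(p),\qquad j\to e^{6p}\left[\mu-Q(p)\right],\qquad Q=|K/a|\,\Re e^{\lambda_Tp}.
\end{equation}
Note that $Q_{pp}=5Q_p-8Q$.

A current-driven critical point is a point where $J$ has a stationary inflection along the characteristic, $j_p=j_{pp}=0$. In the limit $j_p=6e^{6p}(\mu-Q-Q_p/6)$, so these conditions read
\begin{equation}
\mu=Q+\tfrac16Q_p,\qquad 11Q_p=8Q .
\end{equation}
In each period of the oscillation there is exactly one solution with $Q_p>0$. At this solution
\begin{equation}\label{eq:derivs}
\mu=\frac{37}{24}Q_p,\qquad \mathcal E=\frac4{37}\mu>0,\qquad
\frac{\mu j_\mu}j=\frac{37}4,\qquad \frac{\mu j_{p\mu}}j=\frac{111}2,\qquad \frac{j_{ppp}}j=444 .
\end{equation}
The electric field is real because $\mathcal E>0$. The Jacobian of $(j_p,j_{pp})$ with respect to $(p,\mu)$ is $-j_{p\mu}j_{ppp}\ne0$.

By the implicit function theorem, the full model therefore has a critical point $(m_n,E_n,J_n)$ for every large $n$, and $j_{p\mu}$ and $j_{ppp}$ remain positive there. These points obey
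\begin{equation}\label{eq:cascadeT}
\frac{m_{n+1}-m_c}{m_n-m_c}\to e^{-10\pi/\sqrt7},\qquad
\frac{E_{n+1}}{E_n}\to e^{-5\pi/\sqrt7},\qquad
\frac{J_{n+1}}{J_n}\to e^{-17\pi/\sqrt7},\qquad
\frac{aE_n^2}{m_n-m_c}\to\frac4{37}.
\end{equation}

\subsection{Exponents and amplitudes}

As in Refs.~\cite{Nakamura,MN,MMV}, we take $\sigma$ as the order parameter and $J$ as the external field. Let $\sigma_n=J_n/E_n$, and put
\begin{equation}
\Delta=\frac\sigma{\sigma_n}-1,\qquad \tau=\frac{m-m_n}{m_n-m_c}.
\end{equation}
Since $\partial_p\ln\sigma\to3$, the current is an analytic function of $(\Delta,\tau)$ near each critical point. Equation~\eqref{eq:derivs} gives
\begin{equation}\label{eq:amplitudes}
\frac J{J_n}-1=A_0\tau+A_1\tau\Delta+A_3\Delta^3+O(\tau^2,\tau\Delta^2,\Delta^4),\qquad
(A_0,A_1,A_3)\to\left(\frac{37}8,\frac{37}4,\frac{37}{27}\right).
\end{equation}
Only the values of the coefficients involve the limit $n\to\infty$. The form of the expansion, with $A_1,A_3>0$, is exact for each large $n$.

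At $\tau=0$ we have $\Delta\propto(J-J_n)^{1/3}$. For $\tau>0$ there is a crossover, and the susceptibility $J_n\,\partial\Delta/\partial J$ at $\Delta=0$ diverges as $1/(A_1\tau)$.

For $\tau<0$ there is a window of currents with three solutions. Let $d^2=A_1|\tau|/(3A_3)$. To leading order, the distance between the two outer roots varies from $3d$ at the edges of the window to $2\sqrt3\,d$ at its centre. The jump in $\sigma$ is thus of order $|\tau|^{1/2}$ wherever in the window it occurs, and no choice of non-equilibrium potential is needed. For a jump at the edge, as in Refs.~\cite{Nakamura,MMV}, its limiting size is $\frac92\sigma_n|\tau|^{1/2}$.

Consequently, at each of these critical points,
\begin{equation}
\beta=\frac12,\qquad\gamma=1,\qquad\delta=3
\end{equation}
hold exactly. By analyticity, the same exponents hold along any path in $(m,T,b)$ that crosses the critical surface transversally. The limiting amplitudes in \eqref{eq:amplitudes} are independent of $b/T$.

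\section{Dependence on \texorpdfstring{$b$}{b} and re-entrance}\label{sec:b}

The exponents do not depend on $b$, but the arrangement of the critical points does. They accumulate on $m=m_c(T,b)$, so we examine this curve at small $T/b$.

Set $b=1$, $E=0$ and $\epsilon=\pi T$. With $\ell$ measured from the horizon,
\begin{equation}
U\propto\cosh2\ell\,\sinh^22\ell\,\left[V(\theta)^2+\epsilon^2\cosh2\ell\,\cos^6\theta\right].
\end{equation}
As $\epsilon\to0$ at fixed $\ell$, the thermal critical embedding tends to a solution of \eqref{eq:cone} with $k=\tanh2\ell+2\coth2\ell$. This solution starts at $\theta=\pi/2$, so it approaches $\pi/6$ with exponent $\lambda_0$ and non-zero amplitude. In terms of $x=1/u$, the temperature changes the equation of motion by $O(\epsilon^4/x^4)$. The deviation from the $T=0$ solution \eqref{eq:etac} therefore obeys \eqref{eq:matchhyp} with $\nu=4$. Restoring $b$, we find
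\begin{equation}\label{eq:reentrant}
\frac{m_c(T,b)-m_*}b=B\left(\frac Tb\right)^{3/2}\left[\cos\left(\frac{\sqrt{23}}2\ln\frac Tb+\phi_B\right)+o(1)\right],\qquad B\ne0 .
\end{equation}

Thus $m_c$ crosses $m_*$ infinitely often as $T\to0$. Given any $N$, for all $m$ close enough to $m_*$ the function $m_c(T,b)-m$ changes sign at $N$ or more temperatures. Except for countably many $m$, we have $a\ne0$ at all these crossings. Near each of them, $m_n(T)$ is continuous and converges uniformly to $m_c(T)$. The equation $m_n(T)=m$ therefore has a solution for every large $n$.

Consequently, at fixed $m$ and $b$, cooling can pass through arbitrarily many separate cascades of current-driven critical points.

\section{Discussion on the numerically observed transitions}\label{sec:disc}

Our sequences are constructed for large $n$. We have not shown that the particular reconnection and critical line seen in Ref.~\cite{MMV} are their first members, although this is a natural expectation.

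Analyticity of $M$ nevertheless constrains the observed critical point. Assume, as the published curves suggest, that the level set of $M$ is regular there and that $\sigma$ is a coordinate along it. Then $J(\sigma,T)$ is analytic. If $J$ is monotonic on the critical isotherm, $\delta$ must be an odd integer. If $\delta=3$, then $\partial_\sigma J$ has a non-degenerate minimum whose value is analytic in $T$, so $2\beta$ is a positive integer. Under these assumptions the fits of Ref.~\cite{MMV} only have to choose among discrete alternatives, and they select $\delta=3$ and $\beta=1/2$.

Reference~\cite{MMV} also found that its critical line ceases to be well defined at low temperature, where reconnection intervenes. Section~\ref{sec:critical} shows that current-driven critical points still exist at arbitrarily small $T/b$. Conversely, each reconnection in \eqref{eq:cascade0} survives at sufficiently small $T>0$, because a non-degenerate saddle is stable under perturbations.

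\section{Conclusion and remarks}\label{sec:con}

We have derived reconnection and current-driven criticality directly from the D7-brane equation of motion. Reconnections arise as saddles of the mass function, and infinitely many of them accumulate on the zero-temperature critical embedding. Critical points arise from the competition between the $E^2$ response and the self-similar mode of the thermal critical embedding. Their exponents are exactly those of Landau theory. This second result includes $b=0$, and so applies to the ordinary D3/D7 conductor.

We close with two remarks. First, all our statements concern homogeneous stationary solutions in the probe limit. Near-critical embeddings are known to carry tachyons in equilibrium \cite{MMT}, and branches with negative differential conductivity can be unstable \cite{Stability}. We therefore expect the high members of both cascades to be dynamically unstable, and we make no claim that they are preferred states.

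Second, we have not determined whether $a(b/T)$ has any zeros. At such a zero the balance in \eqref{eq:eosT} would change, and a different scaling could appear.

\appendix

\section{Independence of \texorpdfstring{$C_0$ and $C_1$}{C0 and C1}}\label{app:A}

For $\Sigma\propto\zeta^{n_0}$, with $n_0=0$ or $-1/2$, Eq.~\eqref{eq:hyper} has a series solution $w=\sum w_n\zeta^n$, where $n=n_0,n_0+1,\dots$. Normalize it by $w_{n_0}=1$. Let $c_n=\sum_{j\le n}w_j$, $d_n=nw_n$ and $P_n=n^2-\frac34n+\frac12$. Dividing \eqref{eq:hyper} by $1-\zeta$ and comparing coefficients gives, for $n>n_0$,
\begin{equation}
d_n=\frac n{P_n}\left[\left(n-\tfrac34\right)d_{n-1}-c_{n-1}\right],\qquad c_n=c_{n-1}+\frac{d_n}n .
\end{equation}
The first four values of $(c_n,d_n)$ are
\begin{align}
n_0=0:&\quad(1,0),\ \left(-\tfrac13,-\tfrac43\right),\ \left(-\tfrac79,-\tfrac89\right),\ \left(-\tfrac{247}{261},-\tfrac{44}{87}\right),\\
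n_0=-\tfrac12:&\quad\left(1,-\tfrac12\right),\ \left(-\tfrac43,-\tfrac76\right),\ \left(-\tfrac{41}{39},\tfrac{11}{26}\right),\ \left(-\tfrac{80}{117},\tfrac{215}{234}\right).
\end{align}

Put $z_n=c_n-id_n$. One step of the recursion differs from multiplication of $z$ by $1+i/n$ by the matrix
\begin{equation}
-\frac1{P_n}\begin{pmatrix}1&\frac1{2n}\\[2pt] \frac34-\frac1{2n}&\frac12\end{pmatrix},
\end{equation}
acting on $(c,d)$. For $n\ge1$ its norm is at most $\sqrt{29}/(4P_n)$. Hence, for $n\ge7/2$,
\begin{equation}
z_n=\left(1+\frac in\right)(1+e_n)\,z_{n-1},\qquad |e_n|<\frac{1.35}{n(n-1)}<0.16 .
\end{equation}
It follows that $z_nn^{-i}$ has a non-zero limit $Z_{n_0}$.

The phase of $Z_{-1/2}/Z_0$ is a sum of three contributions.
\begin{itemize}
\item The initial phase is $\arg(z_{5/2}/z_3)=\arctan\frac{132}{247}+\arctan\frac{43}{32}$, which lies in $(1.41,1.43)$.
\item The factors $1+i/n$ give the alternating series $\sum_{n\ge4}[\arctan\frac1{n-1/2}-\arctan\frac1n]$, which lies in $(0,2/7)$.
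\item The factors $1+e_n$ give at most $1.01\times1.35\,(\frac13+\frac25)<1.01$ in absolute value.
\end{itemize}
The phase therefore lies in $(0.40,2.73)\subset(0,\pi)$, so $Z_0$ and $Z_{-1/2}$ are independent over the reals.

We have $w=(1-\zeta)\sum c_n\zeta^n$ with $c_n=\Re(Zn^i)+o(1)$. Abel summation then gives
\begin{equation}
w=\Re\left[Z\,\Gamma(1+i)(1-\zeta)^{-i}\right]+o(1),\qquad\zeta\to1 .
\end{equation}
Thus no non-trivial real combination of the two series tends to zero at $\zeta=1$. If $C_0\eta_0+C_1E$ vanished for some real $(\eta_0,E)\ne0$, the regular solution would be such a combination. This proves the claim.

\section{Positivity of \texorpdfstring{$a$ at $b=0$}{a at b=0}}\label{app:B}

The symbols introduced here are local to this appendix. Let
\begin{equation}
x=\tanh2\ell,\qquad X=x^2,\qquad s=\sqrt{1-X},\qquad A=4\coth4\ell=2(x+1/x).
\end{equation}
For $b=0$ and $S_0=0$, describe the brane by $\ell(\rho)$, with slope $\tan\alpha=d\ell/d\rho$. To order $E^2$, its equation is
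\begin{equation}\label{eq:B0}
\frac{d\alpha}{d\rho}+3\cot\rho\tan\alpha=A+\frac{2E^2\cosh2\ell}{\sinh^32\ell}.
\end{equation}

\subsection{Bounds on the critical embedding}

At $E=0$, put $v=\sin^2\alpha$, $H=d\alpha/d\rho$ and $P=A-H$. Differentiating $P=3\cot\rho\tan\alpha$ gives the closed system
\begin{equation}
v'=2(1-v)H,\qquad H'=19-A^2-\frac{P^2}3+\frac{P(P-3H)}{3v}.
\end{equation}
At the tip, $v=1/4$ and $H=\frac{19}{22}x+O(x^3)$. We claim that for all $\ell>0$
\begin{equation}\label{eq:Bbounds}
\tfrac23x<H<x,\qquad \tfrac34s<1-v<\tfrac34s^{2/3}.
\end{equation}
Since $(\ln s)'=-2x$, the second pair of inequalities follows by integration for as long as the first holds. It remains to exclude a first contact with either barrier.

At $H=x$,
\begin{equation}
(H-x)'=\frac{1-X}{3X}\left[\frac{2(2+X)}v-16+7X\right].
\end{equation}
By the lower bound on $v$, this is negative if $(1-X)^{1/3}\le(16-12X)/(16-7X)$. The two sides agree at $X=0$. Comparing their logarithmic derivatives reduces the inequality to $16-64X+84X^2>0$, which is true.

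At $H=2x/3$,
\begin{equation}
27X\left(H-\tfrac23x\right)'=\frac{4(9+3X-2X^2)}v-(144-213X+88X^2).
\end{equation}
We have $v<1-\frac34s\le(2+3X+3X^2)/8$. Positivity then reduces to $90X-33X^2+375X^3-264X^4>0$, which holds on $(0,1]$. This proves \eqref{eq:Bbounds}. The bound $1-v>\frac34s$ also shows that $m_c>0$.

\subsection{An integral formula for \texorpdfstring{$a$}{a}}

Perturb $\ell(\rho)\to\ell(\rho)+E^2y$. Then $a=m_c\,y_\infty$, where $y_\infty$ is the boundary value of $y$. Linearizing \eqref{eq:B0} gives
\begin{equation}
vy''+(A-2vH)y'+\frac{16y}{\sinh^24\ell}=\frac{2\cosh2\ell}{\sinh^32\ell}.
\end{equation}
The solution that defines $a$ is the odd Laurent series $y=1/(2\ell)+O(\ell)$.

Introduce $z=\int_x^1dx/(x\sqrt v)$, which runs from $0$ at the boundary to $\infty$ at the tip. Write $y=A/2+y_1$, so that $y_1=O(\ell)$ at the tip. Then
\begin{equation}
\partial_z^2y_1-\Gamma\,\partial_zy_1+y_1=g,\qquad
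\Gamma=\frac{xP(1-v)-2xHv}{2s^2\sqrt v},\qquad g=\frac1{2xs^2}-v(A+H).
\end{equation}
Near the boundary we have $z\simeq s^2/2$, $\Gamma=-1/(2z)+O(z^{-1/2})$ and $\partial_zy_1=O(z^{-1/2})$. Let $(f,\phi)$ solve the adjoint system
\begin{equation}
f_z=\phi-\Gamma f,\qquad\phi_z=-f,\qquad f\simeq2z,\quad\phi\to1\quad(z\to0).
\end{equation}
Then $\partial_z(f\,\partial_zy_1-\phi y_1)=fg$. We show below that $f$ and $\phi$ are bounded, so there is no contribution from the tip. Therefore
\begin{equation}\label{eq:Bint}
y_\infty=2+\int_0^\infty fg\,dz .
\end{equation}

\subsection{Estimate of the integral}

\paragraph*{The source.} From \eqref{eq:Bbounds} and $1/(1+s)\le1-s/2$,
\begin{equation}
-\frac gx\le3-\frac{9s}4+\frac3{2(1+s)}-\frac1{2s^2}\le\frac92-3s-\frac1{2s^2}\le\frac92-3\left(\frac98\right)^{1/3}<1.38 .
\end{equation}
The third step is the arithmetic-geometric mean inequality. Thus $g>-1.38$ everywhere. Also $v\ge(1+X)/4$, and $(1+X)^2(1-X)\ge1$ for $X\le1/2$. Hence $g\le0$ for $X\le1/2$.

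\paragraph*{The region $X\ge1/2$.} The bound $H<x$ gives
\begin{equation}\label{eq:BGamma}
2s^2\sqrt v\,\Gamma\ge(2+X)(1-v)-2Xv .
\end{equation}
The ratio $\varpi=f/\phi$ obeys $\varpi_z=1-\Gamma\varpi+\varpi^2$ and starts as $\varpi\simeq s^2$. At a first contact with $2s^2$ we would have
\begin{equation}
\partial_z(2s^2-\varpi)\ge\frac{2+X-(2-X)v}{\sqrt v}-1-4s^4 .
\end{equation}
The fraction exceeds $2$. Indeed, using $2\sqrt v\le1+v$ and $v<1-\frac34s$, this statement reduces to $\frac32-2s+\frac34s^2>0$. Since $4s^4\le1$ in this region, no contact occurs. Hence $0<f\le\phi\le1$ for $1/2\le X<1$.

\paragraph*{The region $X\le1/2$.} Here $2\sqrt v<7/5$, and \eqref{eq:BGamma} gives
\begin{equation}
2s^2\sqrt v\,(\Gamma-1)\ge-2+\tfrac{15}4s+\tfrac35s^2-\tfrac94s^3 .
\end{equation}
The right-hand side is concave on $[1/\sqrt2,1]$ and positive at both ends, so $\Gamma\ge1$. Use Pr\"ufer variables $f=R\sin\chi$ and $\phi=R\cos\chi$, and define
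\begin{equation}
\Lambda(\chi)=\int_0^\chi\frac{\sin^2t\,dt}{1-\sin t\cos t},\qquad
\Lambda(k\pi)=\frac{k\pi}{\sqrt3},\qquad \Lambda\!\left(\frac\pi4\right)=\frac\pi{3\sqrt3}-\frac12\ln2 .
\end{equation}
From $\chi_z=1-\Gamma\sin\chi\cos\chi$ and $(\ln R)_z=-\Gamma\sin^2\chi$, we find
\begin{equation}
\partial_z(\ln R+\Lambda)=\frac{(1-\Gamma)\sin^2\chi}{1-\sin\chi\cos\chi}\le0 .
\end{equation}
At $X=1/2$ we have $R\le\sqrt2$ and $0<\chi\le\pi/4$. So $R$ is bounded, and at the $k$-th zero of $f$, where $\chi=k\pi$, we have $|\phi|\le e^{\pi/(3\sqrt3)}e^{-k\pi/\sqrt3}$. Since $f=-\phi_z$,
\begin{equation}
\int_{f>0}f\,dz\le1+\frac{e^{\pi/(3\sqrt3)}}{e^{\pi/\sqrt3}-1}<1.36 .
\end{equation}

Finally, $f$ is negative only where $g\le0$, so those intervals contribute non-negatively to \eqref{eq:Bint}. We conclude that
\begin{equation}
\frac{a(0)}{m_c}=y_\infty>2-1.38\times1.36>0 .
\end{equation}

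\end{document}
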